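\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\di}{\mathrm d}
\newcommand{\ta}{\mathrm T}
\newcommand{\p}{\partial}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hinf}{\mathfrak h_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathrm{area}}
\newcommand{\avg}{{\mathrm{avg}}}
\newcommand{\can}{{\mathrm{can}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title{On the optimal regularity in the systolic inequality\\ for closed magnetic geodesics}
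\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the magnetic systolic-diastolic inequality on a closed oriented surface when the prescribed curvature $f$ is $C^1$-close to a Zoll one, and when $f$ is positive and $1/f$ is $C^1$-small. Both statements become false if $C^1$ is replaced by $C^{0,\gamma}$, for any $\gamma<1$. The same construction shows that the round two-sphere is not a $C^{1,\gamma}$-local maximiser of the Riemannian systolic ratio.
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we determine how much regularity is needed in the systolic-diastolic inequality for curves of prescribed geodesic curvature, which is due to Benedetti and Kang \cite{BK}. Throughout, $M$ is a connected oriented closed surface, and $g$ is a Riemannian metric on $M$ with area form $\mu$ and Gaussian curvature $K$. Metrics and magnetic functions are always smooth.

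Given $f:M\to\R$, an \textbf{$f$-magnetic geodesic} is a unit-speed curve $c$ with geodesic curvature $-f\circ c$. We orient the fibres of the unit tangent bundle $\fp:\ta^1M\to M$ clockwise and call $\hinf$ their free-homotopy class. Let $\Lambda(f;\hinf)$ be the set of closed $f$-magnetic geodesics whose lift $(c,\dot c)$ lies in $\hinf$. For such a curve, a homotopy $\Gamma$ from an oriented fibre to $(c,\dot c)$ projects to a disc $C:D^2\to M$. The \textbf{magnetic length}
\[
\ell_f(c):=\ell(c)+\int_{D^2}C^*(f\mu),
\]
where $\ell$ is the Riemannian length, does not depend on $\Gamma$. We write $\ell_{\min}(f)$ and $\ell_{\max}(f)$ for its infimum and supremum over the prime elements of $\Lambda(f;\hinf)$. They are to be compared with
\[
\bar\ell(f):=\frac{2\pi}{f_\avg+\sqrt{K_f}},\qquad\text{where}\quad f_\avg:=\frac1{\area(M)}\int_Mf\mu,\quad K_f:=f_\avg^2+\frac{2\pi\chi(M)}{\area(M)}.
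\]
We call $f$ \textbf{Zoll} if the lifts of its magnetic geodesics are the fibres of an oriented circle bundle and lie in $\hinf$. The last condition can always be met by changing the sign of $f$, see \cite[Proposition 1.3]{BK}. If $K$ is constant, the constant Zoll functions are all real numbers when $K>0$, and the numbers larger than $\sqrt{-K}$ when $K\le0$.

\begin{dfn}[\cite{BK}]
The function $f$ satisfies the \textbf{magnetic systolic-diastolic inequality} if $\bar\ell(f)$ is a real number,
\[
\ell_{\min}(f)\le\bar\ell(f)\le\ell_{\max}(f),
\]
and equality on either side occurs exactly when $f$ is Zoll.
\end{dfn}

In \cite[Theorems 1.9 and 1.11]{BK}, the inequality is proved for functions $C^2$-close to a Zoll one, and for positive functions such that
\begin{equation}\label{e:old}
f_\avg>\big(\langle f\rangle_3^4+\langle f\rangle_2^6\big)e^{C_g\langle f\rangle_1^2},\qquad \langle f\rangle_k:=\Vert f\Vert_{C^k}/\min f.
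\end{equation}
We show that one derivative is enough in both cases.

\begin{thm}\label{t:zoll}
Let $f_*$ be Zoll with respect to a metric $g_*$. If $g$ is sufficiently $C^2$-close to $g_*$ and $f$ is sufficiently $C^1$-close to $f_*$, then $f$ satisfies the magnetic systolic-diastolic inequality with respect to $g$.
\end{thm}

\begin{thm}\label{t:strong}
For every metric $g$ there is $\delta_g>0$ such that every $f:M\to(0,\infty)$ with $\Vert1/f\Vert_{C^1}<\delta_g$ satisfies the magnetic systolic-diastolic inequality.
\end{thm}

\begin{rmk}
Theorem \ref{t:zoll} confirms the expectation in \cite[Remark 1.12]{BK} about varying the metric near a Zoll system, with one derivative less on both $g$ and $f$. Since $\Vert1/f\Vert_{C^1}\le\langle f\rangle_1^2/f_\avg$, Theorem \ref{t:strong} allows one to replace \eqref{e:old} by $f_\avg>C_g\langle f\rangle_1^2$.
\end{rmk}

One would like to dispense with derivatives altogether. The next two theorems show that this is impossible, and that both results above are optimal in the H\"older scale.

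\begin{thm}\label{t:zollfail}
Let $g$ have constant curvature, and let $f_*$ be a constant Zoll function.
\begin{enumerate}[(a)]
\item If $M=S^2$ and $0<\gamma<1$, every $C^{0,\gamma}$-neighbourhood of $f_*$ contains a function $f$ with $\ell_{\min}(f)>\bar\ell(f)$.
\item If $M\ne S^2$ and $0<\gamma<\frac12$, every $C^{0,\gamma}$-neighbourhood of $f_*$ contains functions $f^+$ and $f^-$ with $\ell_{\min}(f^+)>\bar\ell(f^+)$ and $\ell_{\max}(f^-)<\bar\ell(f^-)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:strongfail}
There is an absolute constant $C$ such that every $(M,g)$ carries a sequence of positive functions $f_n$ with
\[
\min f_n\to\infty,\qquad\Vert1/f_n\Vert_{C^1}\le C,\qquad\ell_{\min}(f_n)>\bar\ell(f_n).
\]
In particular, $1/f_n\to0$ in $C^{0,\gamma}$ for all $\gamma<1$. If $M\ne S^2$, there is also such a sequence with $\ell_{\max}(f_n)<\bar\ell(f_n)$ instead.
\end{thm}

The assumption on the metric in Theorem \ref{t:zoll} is optimal as well, already for $f=0$.

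\begin{thm}\label{t:round}
For $0<\gamma<1$, every $C^{1,\gamma}$-neighbourhood of the round metric on $S^2$ contains a metric $g$ all of whose closed geodesics are longer than $\sqrt{\pi\,\area(S^2,g)}$.
\end{thm}

\begin{rmk}
We do not find the optimal exponent at each individual Zoll function. In particular, we do not know whether Theorem \ref{t:zollfail}.(b) holds for $\frac12\le\gamma<1$.
\end{rmk}

The results of \cite{BK} rest on local inequalities for contact and odd-symplectic forms \cite{BKc,BKo}. These were extended to all dimensions by Abbondandolo and Benedetti \cite{AB} for $C^3$-close contact forms, and by Sanjay \cite{San} for $C^2$-close odd-symplectic forms. Abbondandolo, Benedetti and Edtmair \cite{ABE} lowered the assumption on contact forms to $C^2$. Through Schauder estimates, this covers the systolic bound for $f$ which is $C^{1,\gamma}$-close to $f_*$, when $\gamma>0$ and $M\neq\T^2$. They also constructed $C^1$-close counterexamples, but within the much larger class of all contact forms. Asselle and Benedetti \cite{AsB} asked what happens far from Zoll systems, and proved the systolic bound for a class of symmetric systems, which includes the positive functions of one coordinate on a rectangular flat torus. By Theorem \ref{t:zollfail}.(b), the symmetry cannot be dropped. In the Riemannian case, the round sphere is a $C^2$-local maximiser of the systolic ratio by a theorem of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS}, and the Calabi--Croke sphere \cite{Cro} shows that it is not a global one.

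For Theorems \ref{t:zoll} and \ref{t:strong} we use the volume and the Zoll polynomial of \cite{BKo} and, as in \cite{AB,San}, the reduction of Bottkol \cite{Bot}. We save derivatives by absorbing the error term with a pointwise inequality in the spirit of Glaeser \cite{Gla}. The counterexamples are built from three rapidly oscillating waves. A magnetic geodesic receives a kick when it is tangent to a wave front, and three suitable kicks raise the magnetic length of all closed orbits in a region. However, every front is touched by a second family of circles from the other side, and most of the work consists in neutralising these further kicks. On the sphere we also concentrate the construction near one orbit by rescaling, an idea used for contact forms in \cite{ABE}.

\section{Preliminaries}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the small parameters at hand, and $A\asymp B$ if $A\lesssim B\lesssim A$. The symbol $O(\rho^\infty)$ means $O(\rho^N)$ for every $N$.

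\subsection{The unit tangent bundle}
Let $V$ generate the clockwise rotation of the fibres with period one. Let $X$ be the geodesic vector field, $\eta$ the Levi-Civita form with $\eta(V)=1$, and $\alpha_\can$ the canonical one-form. We orient $\ta^1M$ by $\nu:=\eta\wedge\fp^*\mu$ and give it a metric with $|X|=1$. The lifts of the $f$-magnetic geodesics are the orbits of $X_f=X+\frac f{2\pi}V$, and by \cite[Section 2.1]{BK}
\begin{equation}\label{e:structure}
\di\eta=\tfrac1{2\pi}\fp^*(K\mu),\qquad\alpha_\can\wedge\di\alpha_\can=2\pi\nu,\qquad\Omega_f:=\fp^*(f\mu)+\di\alpha_\can=2\pi\,\iota_{X_f}\nu.
\end{equation}
Moreover, $\ell_f(c)=\int\Gamma^*\Omega_f$. If $c$ runs clockwise around an immersed disc, this disc can serve as $C$, see \cite[Section 2.3]{BK}.

\begin{lem}\label{l:length}
There is a constant $k_g$ such that the following holds for all $f$ and $c\in\Lambda(f;\hinf)$.
\begin{enumerate}[(i)]
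\item If $M\ne S^2$, then $|\int_cf-2\pi|\le k_g\ell(c)$. For constant $K$ one can take $k_g=\sqrt{-K}$.
\item If $M=S^2$ and $\lambda:=\frac1{4\pi}\int_Mf\mu$, then $\big|\ell_f(c)-\ell(c)-\lambda\big(\int_cf-2\pi\big)\big|\le k_g\Vert f-\lambda K\Vert_{C^0}\ell(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Integrating $\di\eta$ over $\Gamma$ gives $\int_cf-2\pi=\int C^*(K\mu)$. In (i), the form $K\mu$ is exact or cohomologous to a multiple of a hyperbolic area form. So it has a bounded primitive on the universal cover, of norm $\sqrt{-K}$ if $K$ is constant. In (ii), the form $(f-\lambda K)\mu$ has a primitive bounded by $k_g\Vert f-\lambda K\Vert_{C^0}$. Both claims follow from Stokes' Theorem.
\end{proof}

\subsection{Volume and action}
Fix a two-form $\omega$ on $M$. For a one-form $\alpha$ on $\ta^1M$, $x\in M$ and $A\in\R$, set $\Omega_\alpha:=\fp^*\omega+\di\alpha$ and
\[
\Vol(\alpha):=\int_{\ta^1M}\alpha\wedge\big(\fp^*\omega+\tfrac12\di\alpha\big),\qquad S_\alpha(x):=\int_{\fp^{-1}(x)}\alpha,\qquad P(A):=A\int_M\omega+\frac{\chi(M)}2A^2.
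\]

\begin{lem}\label{l:inv}
Let $\{\Phi_s\}_{s\in[0,1]}$ be an isotopy of $\ta^1M$ starting at the identity, and let $\Gamma_x$ be the cylinder swept out by $\fp^{-1}(x)$. For every $\alpha$ there is $\alpha_1$ with
\[
\Omega_{\alpha_1}=\Phi_1^*\Omega_\alpha,\qquad\Vol(\alpha_1)=\Vol(\alpha),\qquad S_{\alpha_1}(x)=S_\alpha(x)+\int\Gamma_x^*\Omega_\alpha.
\]
\end{lem}
\begin{proof}
Let $Z_s$ generate the isotopy, and solve $\dot\alpha_s=\Phi_s^*\iota_{Z_s}\Omega_\alpha$ with $\alpha_0=\alpha$. The first and third identities are clear. The derivative of $\Vol(\alpha_s)$ is $\int\dot\alpha_s\wedge\Omega_{\alpha_s}=\frac12\int\iota_{Z_s}(\Omega_\alpha\wedge\Omega_\alpha)=0$.
\end{proof}

In the next lemma and in Section \ref{s:proof}, a bar over a form or a map denotes its average under the flow of $V$.

\begin{lem}\label{l:average}
Let $S:=S_\alpha$ and $\theta:=\iota_V\Omega_\alpha$, and let $\omega_\alpha$ be the fibre integral of $\eta\wedge\Omega_\alpha$. Then $\fp^*\di S=-\bar\theta$. For every $A\in\R$, we have $P'(A)=\int_M\big(\omega_\alpha-\frac1{2\pi}(S-A)K\mu\big)$ and
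\[
\Big|\Vol(\alpha)-P(A)-\int_M(S-A)\Big(\omega_\alpha-\frac{S-A}{4\pi}K\mu\Big)\Big|\le2\int_M\max_{\fp^{-1}(x)}|\theta|^2\,\mu.
\]
\end{lem}
\begin{proof}
We have $\bar\alpha=S\eta+\fp^*\zeta$ for a one-form $\zeta$ on $M$. Hence $\bar\theta=-\fp^*\di S$ and $\omega_\alpha=\omega+\di\zeta+\frac1{2\pi}SK\mu$, which yields the formula for $P'$. Integration by parts and the Gauss--Bonnet Theorem give
\[
\Vol(\bar\alpha)=\int_MS\Big(\omega+\di\zeta+\frac S{4\pi}K\mu\Big)=P(A)+\int_M(S-A)\Big(\omega_\alpha-\frac{S-A}{4\pi}K\mu\Big).
\]
Up to an exact form, $\alpha-\bar\alpha$ is a form $\beta$ with $\beta(V)=0$ and $\bar\beta=0$. As $\Omega_{\bar\alpha}$ is invariant, $\Vol(\alpha)-\Vol(\bar\alpha)=\frac12\int\beta\wedge\di\beta$. Along $\fp^{-1}(x)$, the form $\beta$ is a loop in $\ta_x^*M$ with zero mean and derivative $\iota_V\di\beta=\theta-\bar\theta$. Thus $|\beta\wedge\di\beta|\le|\beta||\theta-\bar\theta|\le4\max|\theta|^2$ there.
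\end{proof}

\section{The proof of the magnetic systolic-diastolic inequality}\label{s:proof}

\subsection{A general criterion}
We identify the unit tangent bundle of any other metric $g'$ with $\ta^1M$ by radial projection. The symbols $V$, $\eta$, $\nu$, $\mu$ and all norms keep referring to $g$.

\begin{prp}\label{p:criterion}
For every metric $g$ and every $C_1\ge1$ there is $\delta>0$ with the following property. Let $\Omega$ be the form $\Omega_f$ of a function $f$ and a metric $g'$. Suppose that $\Phi^*\Omega=\lambda\,\iota_W\nu$ for a diffeomorphism $\Phi$ isotopic to the identity, a function $\lambda$ and a vector field $W$. Suppose further that there are $r:M\to(0,\infty)$ and a constant $a>0$ with
\[
\Vert W-V\Vert_{C^1}\le\delta,\qquad\Vert r\Vert_{C^1}\le\delta,\qquad|W-V|\le r,\qquad a/r\le\lambda\le C_1a/r.
\]
Then $f$ satisfies the magnetic systolic-diastolic inequality with respect to $g'$.
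\end{prp}
\begin{proof}
Implicit constants depend only on $g$ and $C_1$. By \eqref{e:structure}, $W$ is a positive multiple of $\Phi^*X_f$.

\emph{Step 1: reduction.} For $z\in\fp^{-1}(x)$ and small $v\in\ta_xM$, let $E(z,v)$ be the parallel transport of $z$ along $s\mapsto\exp_x(sv)$, $s\in[0,1]$. For fixed $x$, the map $E$ is an embedding which sends $(V,0)$ to $V$. So it pulls $W$ back to a positive multiple of $(V,Y(z,v))$, where $Y$ is smooth in all variables, $\Vert Y\Vert_{C^1}\lesssim\delta$ and $|Y(z,v)|\lesssim r(x)+\delta|v|$. We look for $v:\fp^{-1}(x)\to\ta_xM$ with
\[
\p_Vv=Y(\cdot,v)-u(x),\qquad\bar v=0,\qquad\text{where}\quad u(x):=\overline{Y(\cdot,v)}.
\]
Inverting $\p_V$ on loops with zero mean turns this into a fixed-point problem for a $C^0$-contraction with constant $O(\delta)$. The solution is smooth and depends smoothly on $x$. Estimating the equation, and its derivative in a local trivialisation, we get
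\[
|u|+|v|\lesssim r,\qquad\Vert u\Vert_{C^1}+\Vert v\Vert_{C^1}\lesssim\delta.
\]
Hence $F(z):=E(z,v(z))$ is a diffeomorphism at $C^1$-distance $O(\delta)$ from the identity. The vector $\di F(V)+\di_vE(u)$ is a positive multiple of $W$. Setting $\tilde u:=\di F^{-1}\di_vE(u)$, we obtain
\begin{equation}\label{e:normal}
(\Phi\circ F)^*\Omega=\lambda'\,\iota_{V+\tilde u}\nu,\qquad|\tilde u|\lesssim|u|,\qquad\di\fp(\tilde u)=u+O(\delta|u|),\qquad\lambda'\asymp a/r.
\end{equation}
The last estimate holds because $|v|\lesssim r$ and $r$ is $\delta$-Lipschitz.

\emph{Step 2: the action function.} Let $\mu'$ be the area form of $g'$, with total area $\area'$, and take $\omega:=f\mu'$. Lemma \ref{l:inv}, applied to the canonical form of $g'$, yields $\alpha$ with $\Omega_\alpha=(\Phi\circ F)^*\Omega$ and $\Vol(\alpha)=\pi\,\area'$. Put $S:=S_\alpha$. If $u(x)=0$, then $\Phi\circ F$ maps $\fp^{-1}(x)$ to the lift of a prime element of $\Lambda(f;\hinf)$ of magnetic length $S(x)$. By \eqref{e:normal}, the objects in Lemma \ref{l:average} satisfy $\theta=-\lambda'\iota_{\tilde u}\fp^*\mu$ and
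\[
|\theta|\lesssim a|u|/r,\qquad|\di S|\asymp a|u|/r,\qquad\omega_\alpha\asymp(a/r)\mu.
\]
In particular, $u$ vanishes at the critical points of $S$, so that
\begin{equation}\label{e:minS}
\ell_{\min}(f)\le\min S,\qquad\max S\le\ell_{\max}(f).
\end{equation}
Suppose that $u(x)\ne0$. For a small constant $c_0$, we have $|u|\asymp|u(x)|$ and $r\asymp r(x)$ within distance $c_0|u(x)|/\delta$ from $x$. Following the gradient line of $S$ through $x$ for this length in both directions, we find
\begin{equation}\label{e:glaeser}
S-\min S\gtrsim\frac{a|u|^2}{\delta r},\qquad\max S-S\gtrsim\frac{a|u|^2}{\delta r}.
\end{equation}

\emph{Step 3: conclusion.} Since $|\di S|\lesssim a$, the oscillation of $S$ is $O(a)$, whereas $\omega_\alpha\gtrsim(a/\delta)\mu$. So for small $\delta$ and $A\in I:=[\min S,\max S]$, the curvature terms in Lemma \ref{l:average} are absorbed by $\omega_\alpha$. Therefore $P'>0$ on $I$ and, by \eqref{e:glaeser}, both $\Vol(\alpha)-P(\min S)$ and $P(\max S)-\Vol(\alpha)$ are at least
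\[
\Big(\frac1{C\delta}-C\Big)\int_M\frac{a^2|u|^2}{r^2}\,\mu.
\]
We take $\delta<C^{-2}$. Then there is $A\in I$ with $P(A)=\pi\,\area'$, and $A$ is an interior point unless $u\equiv0$. The identities
\[
P'(A)^2=\Big(\int_M\omega\Big)^2+2\chi(M)P(A),\qquad2P(A)=A\Big(\int_M\omega+P'(A)\Big)
\]
give $P'(A)=\area'\sqrt{K_f}$ and $A=\bar\ell(f)$. By \eqref{e:minS}, the two inequalities hold, and they are strict unless $u\equiv0$, in which case $f$ is Zoll. Conversely, if $f$ is Zoll, any two lifted geodesics bound a cylinder of lifted geodesics. The form $\Omega$ vanishes on it, so $\ell_{\min}(f)=\ell_{\max}(f)$.
\end{proof}

\subsection{The inequality for almost Zoll and for strong magnetic functions}
\subsubsection*{Proof of Theorem \ref{t:zoll}}
We use $g_*$ as the reference metric. By \cite[Proposition 1.3 and Remark 1.4]{BK}, the oriented circle bundle defined by $f_*$ is joined to $\fp$ by a path of oriented circle bundles with total space $\ta^1M$. Such a path $\fp_s$ is induced by the isotopy of any vector field $Z_s$ with $\di\fp_s(Z_s)=-\p_s\fp_s$. So there is $\Phi$ isotopic to the identity with $\Phi^*X_{f_*}=\lambda_*V$ for a positive function $\lambda_*$.

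The vector field $X_f$ of a pair $(g,f)$ is a smooth expression in $f$ and the one-jet of $g$. Hence $W:=\Phi^*X_f/\lambda_*$ tends to $V$ in $C^1$ as $(g,f)\to(g_*,f_*)$ in $C^2\times C^1$. By \eqref{e:structure}, $\Phi^*\Omega_f=\lambda\,\iota_W\nu$, where $\lambda>0$ and $\max\lambda/\min\lambda$ stays below some constant $C_1$. Proposition \ref{p:criterion} applies with $r\equiv\delta$.\qed

\subsubsection*{Proof of Theorem \ref{t:strong}}
By \eqref{e:structure}, $\Omega_f=f\,\iota_W\nu$ with $W=V+\frac{2\pi}fX$. Proposition \ref{p:criterion} applies with $\Phi=\mathrm{id}$, $r=2\pi/f$, $a=2\pi$ and $C_1=1$.\qed

\section{Magnetic geodesics close to a circle}
In this section $K$ is constant and $f_*$ is a constant Zoll function. Let $\sn$ solve $\sn''=-K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$. In the universal cover, the $f_*$-magnetic geodesics are the clockwise circles of radius $R$, where $f_*=\sn'R/\sn R$. Their magnetic length is $\bar\ell(f_*)$. We denote by $\cR h(b)$ the integral of a function $h$ over the disc of radius $R$ and centre $b$ in the universal cover.

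\subsection{Normal graphs}
A \textbf{test sequence} consists of functions $f=f_*+h$ with $\Vert h\Vert_{C^0}\to0$ and curves $c\in\Lambda(f;\hinf)$. If $M=S^2$, we also require $\ell_f(c)\le\bar\ell(f_*)$. We omit the index of the sequence and pass to subsequences freely.

By Lemma \ref{l:length}, the curves have bounded length, so they converge in $C^2$ to a circle of radius $R$ covered $k\ge1$ times. We have $k=1$. For $M\ne S^2$ this is forced by the homotopy class. For $M=S^2$, Lemma \ref{l:length}.(ii) shows that $\lim\ell_f(c)$ is strictly increasing in $k$, and it equals $\bar\ell(f_*)$ for $k=1$.

Let $b$ be the centre of the $f_*$-magnetic geodesic with the same initial vector as $c$. Take polar coordinates $(r,t)$ around $b$, with $\mu=\sn r\,\di r\wedge\di t$. Then $c$ is a graph $r=R+y(t)$ with $y(t_0)=\dot y(t_0)=0$ for some $t_0$, and $y$ is a critical point of
\begin{equation}\label{e:graph}
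\begin{aligned}
\ell_f(c)&=\int_0^{2\pi}\sqrt{\dot y^2+\sn^2(R+y)}\,\di t-\int_{\{r<R+y\}}f\mu\\
&=\bar\ell(f_*)+\frac1{2\sn R}\int_0^{2\pi}(\dot y^2-y^2)\,\di t-\int_{\{r<R+y\}}h\mu+O(\Vert y\Vert_{C^1}^3).
\end{aligned}
\end{equation}
For $\tau\in[0,1]$, let $F_\tau(t)$ be the value of $h\sn r$ at $(R+\tau y(t),t)$. The Euler--Lagrange equation is
\begin{equation}\label{e:EL}
\tfrac{\di}{\di t}(\dot y+O_2)+y+O_2=-\sn R\cdot F_1,
\end{equation}
where $O_2$ stands for smooth functions of $(y,\dot y)$ of size $O(y^2+\dot y^2)$. Variation of constants and multiplication by $y$ give, respectively,
\begin{align}
\dot y(t)+iy(t)&=-\sn R\int_{t_0}^te^{i(t-t')}F_1(t')\,\di t'+O(\Vert y\Vert_{C^1}^2),\label{e:duhamel}\\
\int_0^{2\pi}(\dot y^2-y^2)\,\di t&=\sn R\int_0^{2\pi}F_1y\,\di t+O(\Vert y\Vert_{C^1}^3).\label{e:virial}
\end{align}
The integral of $h\mu$ in \eqref{e:graph} equals $\cR h(b)+\int_0^1\int_0^{2\pi}F_\tau y\,\di t\,\di\tau$. We conclude that
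\begin{equation}\label{e:linear}
\Vert y\Vert_{C^2}\lesssim\Vert h\Vert_{C^0},\qquad\big|\ell_f(c)-\bar\ell(f_*)+\cR h(b)\big|\lesssim\max_\tau\Big|\int_0^{2\pi}F_\tau y\,\di t\Big|+\Vert y\Vert_{C^1}^3.
\end{equation}

\subsection{Oscillating perturbations}
Consider a test sequence, together with parameters $\rho\in(0,1]$ and $\eps\to0$. Put $L:=\rho\eps$ and $s:=(r-R)/\rho$. We assume that
\[
h=h_0+h_1,\qquad\Vert h_0\Vert_{C^0}=o(L),\qquad\Vert h_1\Vert_{C^0}\lesssim\rho\sqrt\eps,\qquad h_1\mu=\di\beta,
\]
and that on a fixed annulus $\{|s|\le s_0\}$ the one-form $\beta$ is a finite sum
\begin{equation}\label{e:beta}
\beta=L^2\eps^{-1/2}\re\sum_j\sum_{n=1}^{n_0}e^{2\pi in\phi_j/\eps}\beta_{jn}.
\end{equation}
In the coordinates $(t,s)$, the complex one-forms $\beta_{jn}$ are supported in fixed compact sets $Z_j$, the real functions $\phi_j$ are defined near $Z_j$, and both converge in $C^\infty$. Finally, the limit of $\phi_j(\cdot,0)$ has at most one critical point $t_j$ in $Z_j\cap\{s=0\}$, and this point is non-degenerate.

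Let $J$ be the set of those $j$ for which $t_j$ exists. For $j\in J$, we evaluate the limiting data at $(t_j,0)$ to define $k_j:=\p_s\phi_j$ and the \textbf{kick}
\begin{equation}\label{e:kick}
U_j(u):=-\re\sum_{n=1}^{n_0}\frac{e^{\frac{i\pi}4\sign\p_t^2\phi_j}}{\sqrt{n|\p_t^2\phi_j|}}\,\beta_{jn}(\p_t)\,e^{2\pi inu}.
\end{equation}
We let $u_j^0\in\R/\Z$ be the limit of $\eps^{-1}$ times the critical value of $\phi_j(\cdot,0)$ near $t_j$.

\begin{lem}\label{l:kick}
Along a subsequence, $L^{-2}\big(\ell_f(c)-\bar\ell(f_*)+\cR h_0(b)\big)$ converges to a critical value $E$ of the functional
\[
Y\mapsto\frac1{2\sn R}\int_0^{2\pi}(\dot Y^2-Y^2)\,\di t+\sum_{j\in J}U_j\big(u_j^0+k_jY(t_j)\big),\qquad Y\in H^1(\R/2\pi\Z).
\]
\end{lem}
\begin{proof}
By \eqref{e:linear}, $y/\rho\to0$ in $C^2$. With the right-hand side evaluated at $(t,y(t)/\rho)$, we have
\[
F_1=L\eps^{-1/2}\re\sum_{j,n}2\pi in\,e^{2\pi in\phi_j/\eps}(\di\phi_j\wedge\beta_{jn})(\p_s,\p_t)+o(L).
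\]
The amplitudes are bounded in $C^1$, and the phases converge in $C^2$. We use van der Corput's Lemma \cite[Chapter VIII]{Ste} near $t_j$ and one integration by parts elsewhere. This shows that the integral in \eqref{e:duhamel} is $O(L)$. Thus $y/L$ is bounded in $C^1$, and it converges uniformly to a Lipschitz function $Y$. Set $u_j:=u_j^0+k_jY(t_j)$.

It follows that $e^{2\pi in\phi_j(t,y/\rho)/\eps}$ is the product of $e^{2\pi in\phi_j(t,0)/\eps}$ and a $C^1$-bounded function converging to $e^{2\pi inY\p_s\phi_j}$. The leading term of the stationary phase formula is valid uniformly for $C^1$-bounded amplitudes. Indeed, by van der Corput's Lemma, freezing the amplitude on an interval $I$ around $t_j$ costs $O(|I|\sqrt\eps)$, and the complement of $I$ contributes $O(\eps)$ for fixed $I$. Hence, for every $C^1$-bounded sequence of functions $\xi$ converging uniformly to $\xi_\infty$,
\[
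\frac1L\int_0^{2\pi}F_1\xi\,\di t\to-\sum_{j\in J}k_jU_j'(u_j)\xi_\infty(t_j),\qquad\frac1{L^2}\int_{\{r<R+y\}}h_1\mu\to-\sum_{j\in J}U_j(u_j),
\]
where the second limit uses Stokes' Theorem. Now \eqref{e:EL} gives
\begin{equation}\label{e:ELkick}
\ddot Y+Y=\sn R\sum_{j\in J}k_jU_j'(u_j)\,\delta_{t_j},
\end{equation}
which says that $Y$ is a critical point. By \eqref{e:virial} and the choice $\xi=y/L$, the quadratic term in \eqref{e:graph} divided by $L^2$ tends to $-\frac12\sum k_jU_j'(u_j)Y(t_j)$. By \eqref{e:ELkick}, this equals $\frac1{2\sn R}\int(\dot Y^2-Y^2)\,\di t$.
\end{proof}

\subsection{A model with three kicks}
All our counterexamples originate in the following elementary fact.

\begin{lem}\label{l:profile}
There is a real trigonometric polynomial $w:\R/\Z\to\R$ with zero mean such that
\[
w'(u_1)=w'(u_2)=w'(u_3)=\sigma,\quad u_1+u_2+u_3\equiv\sigma\bmod1\quad\Longrightarrow\quad\sum_{j=1}^3w(u_j)-\frac{\sigma^2}2\ge\frac1{50}.
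\]
\end{lem}
\begin{proof}
Define $w_0(\frac12+x):=x^2+x^4$ for $|x|\le\frac12$. This periodic function has mean $\frac{23}{240}$. At $0$ it has the value $\frac5{16}$ and a corner, where we let $w_0'$ take every value in $[-\frac32,\frac32]$. Consider a solution of the equations for $w_0$, and put $A:=\sum w_0(u_j)-\sigma^2/2$. Suppose that exactly $k$ of the $u_j$ lie at the corner. By strict convexity, the others equal $\frac12+x$ for one $x$ with $|x|<\frac12$ and $\sigma=2x+4x^3$.
\begin{itemize}
\item If $k=0$, then $x-4x^3\equiv\frac12$. This is impossible, as $|x-4x^3|\le|x|<\frac12$.
\item If $k=1$, then $4x^3\equiv0$. So $x=0$ and $A=\frac5{16}$.
\item If $k=2$, then $x+4x^3\equiv\frac12$. So $|\sigma|=|x|+\frac12$ and $A\ge\frac58+x^2-\frac12(|x|+\frac12)^2\ge\frac38$.
\item If $k=3$, then $\sigma\in\{0,\pm1\}$ and $A\ge\frac7{16}$.
\end{itemize}
Thus the implication holds for $w_0-\frac{23}{240}$ with the bound $\frac5{16}-\frac{23}{80}=\frac1{40}$. The Fej\'er means of this function converge to it uniformly. Their derivatives lie in $[-\frac32,\frac32]$ and converge locally uniformly away from the corner. So their solutions accumulate only at solutions for $w_0$, and a Fej\'er mean of large order has the required property.
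\end{proof}

We fix $w$ and let $n_0$ be its degree. We call the kicks \textbf{balanced} if $J=\{1,2,3\}$, $\sum u_j^0=0$, and the vectors $\xi_j:=k_je^{it_j}$ are pairwise linearly independent with $\sum\xi_j=0$. In this case, we set
\begin{equation}\label{e:Q}
Q:=\pm\sn R\cdot|\det(\xi_1,\xi_2)|,
\end{equation}
with the plus sign exactly when $k_1,k_2,k_3$ have the same sign.

\begin{lem}\label{l:values}
Let $E$ be as in Lemma \ref{l:kick}.
\begin{enumerate}[(i)]
\item If $J=\varnothing$, then $E=0$. If $J=\{j\}$, then $|E|\le\max|U_j|$.
\item Suppose that the kicks are balanced and all equal to $\chi w/Q$ for some $\chi\in[0,1]$. Then $|QE|$ is bounded by an absolute constant, and $QE\ge\frac1{50}$ if $\chi=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $E=\sum U_j(u_j)-\frac12\sum k_jU_j'(u_j)Y(t_j)$. Testing \eqref{e:ELkick} against $e^{it}$ gives $\sum U_j'(u_j)\xi_j=0$. This proves (i), and shows in (ii) that the numbers $\chi w'(u_j)$ have a common value $\sigma$. Relabel so that $t_1<t_2<t_3<t_1+2\pi$ and $k_1k_3>0$. Up to a combination of $\cos t$ and $\sin t$, which does not affect $\sum k_jY(t_j)$, we have
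\[
Y(t)=\frac{\sigma\sn R}Q\sum_{t_j<t}k_j\sin(t-t_j),\qquad t_1\le t\le t_1+2\pi.
\]
This function vanishes at $t_1$ and for $t\ge t_3$. The relation $\sum\xi_j=0$ forces $t_2-t_1<\pi$, so $Q=\sn R\cdot k_1k_2\sin(t_2-t_1)$ and $\sum k_jY(t_j)=\sigma$. Therefore $\sum u_j\equiv\sigma$ and $QE=\chi\sum w(u_j)-\sigma^2/2$. We conclude by Lemma \ref{l:profile}.
\end{proof}

\section{The failure of the inequality in lower regularity}

\subsection{Counterexamples in a neighbourhood of a Zoll function}\label{ss:fail}
It is enough to prove Theorem \ref{t:zollfail} for a dense set of radii $R$. We will have $h_\avg=0$, so that $\bar\ell(f)=\bar\ell(f_*)$.

\subsubsection*{Proof of Theorem \ref{t:zollfail} for $M\neq S^2$}
Here $\rho=1$ and $L=\eps$. We focus the unwanted kicks on a small set of centres, and then compensate for them with a fixed smooth function.

By the mean value property, $\cR$ acts on each eigenspace of the Laplacian by a scalar. This scalar is analytic in $R$ and asymptotic to $\pi R^2$ as $R\to0$. Excluding countably many radii, we assume that none of the scalars vanishes.

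Fix a sign $\varsigma$, and put $(\varsigma_1,\varsigma_2,\varsigma_3):=(1,\varsigma,1)$. Choose $b_0\in M$ and unit vectors $\xi_1,\xi_2,\xi_3$ at $b_0$ with zero sum. After a generic rotation of the vectors, $b_0$ and the points $\exp_{b_0}(2R\varsigma_j\xi_j)$ are four distinct points of $M$. Let $\Psi_1,\Psi_2,\Psi_3$ be functions near $b_0$ with
\[
\Psi_1+\Psi_2+\Psi_3=0,\qquad\nabla\Psi_j(b_0)=\xi_j.
\]
Put $N_j:=\varsigma_j\nabla\Psi_j/|\nabla\Psi_j|$ and $T_j^r(b):=\exp_b(rN_j)$. The Jacobian of $T_j^r$ is
\[
D_j^r=\sn'r+\operatorname{div}N_j\cdot\sn r.
\]
The three numbers $\operatorname{div}N_j(b_0)$ can be prescribed freely. Indeed, the $j$-th one is given by the Hessian of $\Psi_j$ in the direction $\xi_j^\perp$, and the Hessian of $\Psi_2$ can take any values on $\xi_2^\perp$ and $\xi_3^\perp$. So we may arrange that $D_j^{2R}(b_0)=\lambda$, for a small $\lambda>0$ to be fixed below. Since $1+D_j^{2R}=2\sn'R\cdot D_j^R$, we have $D_j^R\asymp1$. Here and below, constants do not depend on $\lambda$.

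Take a closed disc $B$ around $b_0$ so small that the following holds. The maps $T_j^R$ and $T_j^{2R}$ embed a neighbourhood of $B$ into $M$. The four sets $B$ and $T_j^{2R}(B)$ are pairwise disjoint. On $B$ we have $D_j^{2R}\asymp\lambda$, and $D_j^R$, $|\nabla\Psi_j|$ and $|\det(\nabla\Psi_1,\nabla\Psi_2)|$ are $\asymp1$.

Define $\phi_j:=\Psi_j\circ(T_j^R)^{-1}$ near $Z_j:=T_j^R(B)$. By the Gauss Lemma, $\nabla\phi_j$ at $T_j^R(b)$ is the parallel transport of $\nabla\Psi_j(b)$. So exactly two circles of radius $R$ are tangent to the level curve of $\phi_j$ at this point, and their centres are $b$ and $T_j^{2R}(b)$. The level curve has curvature $\p_rD_j^r/D_j^r$ at $r=R$, and the circles have curvature $\pm\sn'R/\sn R$. Along the two circles we therefore have, respectively,
\begin{equation}\label{e:second}
|\p_t^2\phi_j|=\frac{|\nabla\Psi_j|\sn R}{D_j^R},\qquad|\p_t^2\phi_j|=\frac{|\nabla\Psi_j|\sn R}{D_j^R}\,D_j^{2R}.
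\end{equation}
For the circle centred at $b\in B$, the critical values are $\Psi_j(b)$, and $k_je^{it_j}$ represents $\nabla\Psi_j(b)$ with $\sign k_j=\varsigma_j$. So the kicks are balanced, and $\varsigma Q(b)\asymp1$.

Let $\chi:M\to[0,1]$ be a cut-off function supported in the interior of $B$ and equal to $1$ on a smaller disc $B'$. By \eqref{e:kick}, there are complex multiples $\beta_{jn}$ of $\ast\di\phi_j$, supported in $Z_j$, for which the kicks at every centre $b\in B$ equal $\chi(b)w/Q(b)$. Define $\beta$ by \eqref{e:beta} and $h_1$ by $h_1\mu=\di\beta$. Lemma \ref{l:kick} applies, with each lift of $Z_j$ to the universal cover counted separately. By Lemma \ref{l:values} and \eqref{e:second}, the value $E$ depends on the limit of the centres as follows:
\[
\varsigma E\ge C^{-1}\ \text{on }B',\qquad|E|\le C\ \text{on }B,\qquad|E|\le C\lambda^{-1/2}\ \text{on }T_j^{2R}(B),\qquad E=0\ \text{elsewhere}.
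\]
The area of $T_j^{2R}(B)$ is $O(\lambda\,\area(B))$. We fix $\lambda$ small and then let $B'$ almost fill $B$. The resulting lower bound for $\varsigma E$ is then a step function with positive integral. So there are $E_0>0$ and a continuous function $G$ with zero mean such that $\varsigma E+G\ge2E_0$ in all cases. Approximating $G$ uniformly, we find a finite sum $h_*$ of non-constant eigenfunctions with $\varsigma(E-\cR h_*)\ge E_0$.

Put $h:=L^2h_*+h_1$. By Lemma \ref{l:kick}, every test sequence with $\eps\to0$ satisfies
\begin{equation}\label{e:gain}
\liminf\ \varsigma L^{-2}\big(\ell_f(c)-\bar\ell(f_*)\big)\ge E_0.
\end{equation}
Moreover, $\Vert h\Vert_{C^{0,\gamma}}=O(\eps^{1/2-\gamma})$. The two signs $\varsigma$ yield $f^+$ and $f^-$ for small $\eps$.\qed

\subsubsection*{Proof of Theorem \ref{t:zollfail} for $M=S^2$}
We now place the useful centres within distance $O(\rho)$ from the north pole, which makes the waves much weaker. The unwanted kicks are cancelled by a chain of further waves. The chain ends at the south pole, where it produces a second copy of the useful kicks.

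We normalise $K=1$ and assume that
\begin{equation}\label{e:R}
R=\frac{\pi a}{2m},\qquad m\text{ an odd prime},\quad0<a<2m,\quad a\equiv m+2\bmod4.
\end{equation}
These radii are dense in $(0,\pi)$. We let $\rho\to0$ and put $\eps:=\rho^\delta$, where $\delta:=\min\{\frac17,1-\gamma\}$. We parametrise $S^2$ by $(\vartheta,\theta)\mapsto(\sin\vartheta\,e^{i\theta},\cos\vartheta)$. The colatitude $\vartheta$ normally lies in $[0,\pi]$, but we also use these coordinates near other values of $\vartheta\notin\pi\Z$. In all cases $\mu=\sin\vartheta\,\di\vartheta\wedge\di\theta$. Let $d_0(\vartheta)$ and $d_1(\vartheta)$ be the distances from $\vartheta$ to the even and to the odd multiples of $\frac\pi{2m}$. We regard them as functions on $S^2$ too. As $a$ is coprime to $2m$, the set $\{d_1=0\}$ consists of the $m$ distinct parallels $\vartheta=(2k-1)R$, $1\le k\le m$. The set $\{d_0=0\}$ consists of the poles and the parallels $\vartheta=2kR$, $1\le k<m$.

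\medskip
\emph{Step 1: the waves.} Let $B\subset\mathbb C$ be the closed disc with centre $i$ and radius $\frac12$. With $(z_1,z_2,z_3):=(-1,0,1)$ and $(\omega_1,\omega_2,\omega_3):=(1,-2,1)$, set
\[
\Psi_j(x):=\omega_j|x-z_j|^2-\tfrac23,\qquad\psi_j(\theta,s):=\omega_j\big(s-\langle z_j,e^{i\theta}\rangle\big)^2-\tfrac23.
\]
Then $\sum\Psi_j=0$, and the gradients are pairwise independent on $B$. The map $T_j(x):=(\theta,\langle x,e^{i\theta}\rangle)$ with $\theta=\arg\nabla\Psi_j(x)$ is an embedding of $B$, inverted by $x=z_j+(s-\langle z_j,e^{i\theta}\rangle)e^{i\theta}$. On its image $\p_s\psi_j=|\nabla\Psi_j|>0$. For any $x\in\mathbb C$, the restriction of $\psi_j$ to the curve $s=\langle x,e^{i\theta}\rangle$ is $\omega_j\langle x-z_j,e^{i\theta}\rangle^2-\frac23$. It has a critical point in $T_j(B)$ only if $x\in B$. That point is $T_j(x)$, it is non-degenerate, and its value is $\Psi_j(x)$.

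Put $Q:=\sin R\,|\det(\nabla\Psi_1,\nabla\Psi_2)|$, and choose $B'$ and $\chi$ as before. Define
\[
H(\theta,q):=L^2\eps^{-1/2}\sum_{j=1}^3\sum_{n=1}^{n_0}A_{jn}(\theta,q/\rho)\,e^{2\pi in\psi_j(\theta,q/\rho)/\eps}.
\]
The functions $A_{jn}$ are supported in $T_j(B)$. They are chosen so that \eqref{e:kick}, applied to $A_{jn}\di\theta$ and to $\psi_j$ along the curve $s=\langle x,e^{i\theta}\rangle$, gives $\chi(x)w/Q(x)$ for all $x\in B$. With $\sigma_l:=\sign\sin(lR)$, we set
\[
\beta:=\re\sum_{k=1}^m\kappa_kH\big(\theta,\vartheta-(2k-1)R\big)\di\theta,\qquad\kappa_k:=\sigma_{2k-1}\sqrt{\frac{|\sin(2k-1)R|}{\sin R}}\exp\Big(\frac{i\pi}4\sum_{l=1}^{2k-2}\sigma_l\sigma_{l+1}\Big).
\]
The $k$-th term is written in the coordinates near $\vartheta=(2k-1)R$. We have $\kappa_1=1$. The sequence $\sigma_1,\dots,\sigma_{2m-1}$ has $a-1$ sign changes, so $\kappa_m=e^{i\pi(m-a)/2}=-1$ by \eqref{e:R}. The function $h_1$ with $h_1\mu=\di\beta$ is supported in $\{d_1\le2\rho\}$, and $|h_1|\lesssim\rho\sqrt\eps$, $|\di h_1|\lesssim\eps^{-1/2}$.

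\medskip
\emph{Step 2: the correction.} Let $C_0\geq2$ be a large constant, determined in Case 2 below by $R$ and the phases. Let $B'$ almost fill $B$. By Lemma \ref{l:values}, there is $G_0\in C_c^\infty(\mathbb C)$ with negative integral and with $G_0\ge0$ outside $B$, such that $G_0(x)+E>0$ whenever $|x|\le C_0$ and $E$ is a critical value for the kicks at $x$. Here the kicks at $x$ are the balanced kicks $\chi(x)w/Q(x)$ if $x\in B$, and there are none otherwise.

Let $G_\rho$ take the value $G_0(x)$ at the point with normal coordinates $\rho x$ at the north pole and at its antipode, and let it vanish elsewhere. Define smooth even functions on $S^2$ by
\[
p:=\big((\rho^2+\sin^2\vartheta)(\rho^2+\sin^2m\vartheta)\big)^{1/4},\qquad G:=G_\rho+\sqrt\eps\,\rho^2p^{-2}+c_\rho,
\]
where the constant $c_\rho$ makes the mean of $G$ zero. We have $p^2\asymp(\rho+\sin\vartheta)(\rho+d_0)$ and $\int p^{-2}\mu\lesssim|\log\rho|$. Hence $c_\rho\asymp\rho^2$ is positive. Moreover, $|\nabla^kG|\lesssim\rho^2p^{-2}(\rho+d_0)^{-k}$ for $k\ge1$.

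Put $h_0:=-L^2\cR^{-1}G$ and $h:=h_0+h_1$. Lemma \ref{l:inverse} applies to $G$, and to $\rho ZG$ for every Killing field $Z$. Since $\cR$ commutes with rotations, we get
\begin{equation}\label{e:hbounds}
|h_0|\lesssim\frac{L^2|\log\rho|}{\rho+d_1},\qquad|h|\lesssim\frac{\rho^2\sqrt\eps}{\rho+d_1},\qquad|\di h|\lesssim\eps^{-1/2}.
\end{equation}
In particular, $\Vert h_0\Vert_{C^0}=o(L)$ and $\Vert h\Vert_{C^{0,\gamma}}\lesssim\rho^{1-\gamma}\eps^{-1/2}\to0$.

\medskip
\emph{Step 3: the closed magnetic geodesics.} If $\ell_{\min}(f)\le\bar\ell(f_*)$ for arbitrarily small $\rho$, we get a test sequence; note that the sublevel sets of $\ell_f$ in $\Lambda(f;\hinf)$ are compact by Lemma \ref{l:length}. We reach a contradiction by showing that $\ell_f(c)\ge\bar\ell(f_*)+L^2c_\rho$ along a subsequence. If $b$ is at distance at least $C_0\rho$ from the poles, then $G_\rho(b)\ge0$, and it is enough to prove
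\begin{equation}\label{e:goal}
\big|\ell_f(c)-\bar\ell(f_*)-L^2G(b)\big|\lesssim L^2\eps\rho^2p^{-2}=\rho^4\eps^3p^{-2},\qquad p=p(b).
\end{equation}
By \eqref{e:linear}, $\Vert y\Vert_{C^2}=o(\rho)$. At the extreme colatitudes of the circle $\{r=R\}$, the function $d_1$ equals $d_0(b)$. So Lemma \ref{l:circle} and a dyadic decomposition show that, along every graph $r=R+\tau y$,
\begin{equation}\label{e:time}
\int_0^{2\pi}\frac{\di t}{\rho+d_1}\lesssim\frac{|\log\rho|}p.
\end{equation}

\emph{Case 1: $b$ is within $C_0\rho$ of a pole.} Suppose first that $b$ has normal coordinates $\rho x$ at the north pole. Then $\theta=t+O(\rho)$ and $(\vartheta-R)/\rho=s+\langle x,e^{it}\rangle+O(\rho)$, together with all derivatives in $(t,s)$. So Lemma \ref{l:kick} applies. If $\lim x\in B$, the critical values of the phases are $\Psi_j(x)+O(\rho)$. As $\rho=o(\eps)$, the kicks are balanced. Hence, whether or not $\lim x\in B$,
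\[
L^{-2}\big(\ell_f(c)-\bar\ell(f_*)\big)\to E+G_0(\lim x)>0.
\]
If $b$ is near the south pole, we apply the antipodal map $\vartheta\mapsto\vartheta+2mR$. It is an isometry which preserves $h_0$ and reverses $\mu$. Near $\vartheta=R$, the transformed form $h_1\mu$ has the primitive $-\re\kappa_mH(\theta+\pi,R-\vartheta)\di\theta$. Since $\kappa_m=-1$, we find the same kicks and the same $Q$ as before, with $(t_j,k_j)$ replaced by $(t_j+\pi,-k_j)$. The conclusion is unchanged.

\emph{Case 2: $d_0(b)\ge C_0\rho$.} Each graph $r=R+\tau y$ crosses the bands $\{d_1\le2\rho\}$ in a bounded number of arcs. On these arcs $|\dot\vartheta|\gtrsim p$ by Lemma \ref{l:circle}, and $|\ddot\vartheta|\lesssim\sin\vartheta(b)\lesssim p^2/\rho$. We use $\vartheta/\rho$ as a parameter there. The first two derivatives of $t$ and $\theta$ are then $O(\rho/p)$, and $\rho/p\lesssim1/C_0$. As $\p_s\psi_j>0$, the phases have derivative bounded away from zero on the supports, once $C_0$ is large.

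We integrate by parts once in the contribution of $h_1$, and use \eqref{e:hbounds} and \eqref{e:time} for that of $h_0$. For every interval $I$ and every function $\xi$, this gives
\[
\Big|\int_IF_\tau\xi\,\di t\Big|\lesssim\Big(\rho\sqrt\eps\cdot\frac{\eps\rho}p+\frac{L^2\log^2\rho}p\Big)\Vert\xi\Vert_{C^1}\lesssim\frac{\rho^2\eps^{3/2}}p\Vert\xi\Vert_{C^1}.
\]
By \eqref{e:duhamel}, $\Vert y\Vert_{C^1}\lesssim\rho^2\eps^{3/2}/p$. So the error in \eqref{e:linear} is $O(\rho^4\eps^3p^{-2})$. On the circle itself, all derivatives of $t$ with respect to the parameter are bounded, because both factors in \eqref{e:zdot} are $\gtrsim\rho$. Repeated integration by parts in the integral of $\beta$ gives $\cR h_1(b)=O(\rho^\infty)$, and \eqref{e:goal} follows.

\emph{Case 3: $b=(2kR+q,\theta_0)$ with $1\le k<m$ and $|q|\le C_0\rho$.} Now $p^2\asymp\rho$. As $\delta\le\frac17$, an error $O(\rho^{7/2}\eps^{-1/2})$ is admissible in \eqref{e:goal}. Let $t=0$ and $t=\pi$ be the directions of the meridian. From \eqref{e:hbounds}, \eqref{e:time} and the substitution $z=\cos\vartheta$, we get
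\[
\int_0^{2\pi}|F_\tau|\,\di t\lesssim\rho^{3/2},\qquad\int_0^{2\pi}|F_\tau\sin t|\,\di t\lesssim\rho^2.
\]
Since $|\sin(t-t')|\le|\sin t|+|\sin t'|$, formula \eqref{e:duhamel} yields $\Vert y\Vert_{C^1}\lesssim\rho^{3/2}$ and $|y(t)|\lesssim\rho^{3/2}|\sin t|+\rho^2$. So the error in \eqref{e:linear} is $O(\rho^{7/2})$.

It remains to bound $\cR h_1(b)$, the integral of $\beta$ over the circle. Transverse crossings of the bands contribute $O(\rho^\infty)$, as in Case 2. Near its two extreme points, the circle is given by $\theta=\theta_0+\tau$ and
\[
\vartheta=(2k\pm1)R+q\mp\lambda_\pm\tau^2+O(\rho\tau^2+\tau^4),\qquad\lambda_\pm:=\frac{\sin(2kR)\sin((2k\pm1)R)}{2\sin R}.
\]
Its boundary orientation is $\pm\sigma_{2k\pm1}\p_\theta$ there, and only $|\tau|\lesssim\sqrt\rho$ contributes. We have $|\p_qH|\lesssim\rho\sqrt\eps$ and $|\p_\theta^2H|\lesssim\rho^2\eps^{-1/2}$. We expand $H$ and note that the term $\tau\,\p_\theta H$ is odd in $\tau$. This gives
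\[
\cR h_1(b)=\re\big(\sigma_{2k+1}\kappa_{k+1}I(-\lambda_+)-\sigma_{2k-1}\kappa_kI(\lambda_-)\big)+O(\rho^{7/2}\eps^{-1/2}),\quad I(\lambda):=\int_\R H(\theta_0,q+\lambda\tau^2)\,\di\tau.
\]
As a function of $q$, $I(\lambda)$ arises from $H(\theta_0,\cdot)$ through the Fourier multiplier $\sqrt{\pi/|\lambda\xi|}\,e^{\frac{i\pi}4\sign(\lambda\xi)}$. Since $n\,\p_s\psi_j>0$, the Fourier transform of $H(\theta_0,\cdot)$ is $O(\rho^\infty)(1+\xi^2)^{-1}$ for $\xi\le0$. Therefore,
\[
I(\lambda)=|\lambda|^{-1/2}e^{\frac{i\pi}4\sign\lambda}I_0+O(\rho^\infty)
\]
with $I_0$ independent of $\lambda$. As $\sign\lambda_\pm=\sigma_{2k}\sigma_{2k\pm1}$, the two main terms cancel by the definition of $\kappa_k$. This proves \eqref{e:goal} and the theorem.\qed

\subsection{Counterexamples among strong magnetic functions}
\subsubsection*{Proof of Theorem \ref{t:strongfail}}
Fix a sign $\varsigma$, with $\varsigma=1$ if $M=S^2$. Let $f_*=1/R$, $h$ and $E_0$ be as in \eqref{e:gain} for the flat torus $\R^2/\Z^2$. For $\kappa\in[0,1]$ and bounded $\tau\ge0$, we consider the periodic functions
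\[
f_{\kappa,\tau}:=f_*+\kappa h-\varsigma\tau L^2
\]
on $\R^2$. By Lemmas \ref{l:kick} and \ref{l:values}, the lower limit in \eqref{e:gain} for these functions is at least $E_0+\pi R^2\tau$ if $\kappa=1$, and at least $-C+\pi R^2\tau$ in general. Put
\[
\tau_0:=\frac{E_0}{2\pi R^2},\qquad\tau_1:=\frac{C+E_0}{\pi R^2},\qquad\ell_0:=\frac\pi{f_*-\varsigma\tau_0L^2}=\frac\pi{f_*}+\varsigma L^2\Big(\frac{E_0}2+o(1)\Big).
\]
Let $\Pi$ be the polygonal path through $(1,0)$, $(1,\tau_1)$, $(0,\tau_1)$ and $(0,\tau_0)$, and fix $L$ small. For $(\kappa,\tau)\in\Pi$, every closed $f_{\kappa,\tau}$-magnetic geodesic $c$ in $\R^2$ with turning number $-1$ satisfies
\begin{equation}\label{e:plane}
\varsigma\big(\ell_{f_{\kappa,\tau}}(c)-\ell_0\big)\ge0.
\end{equation}
On the first two edges of $\Pi$ the inequality is strict. By compactness, it persists there for all constant metrics close to the Euclidean one. On the third edge the function is constant, and \eqref{e:plane} holds for every constant metric.

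Take a small oriented coordinate disc in $M$ on which $g$ is this close to the Euclidean metric. Choose a smooth map $(\kappa,\tau):M\to\Pi$ which equals $(0,\tau_0)$ outside a compact subset of the disc, and equals $(1,0)$ on so large a part of the disc that $\tau_\avg<\tau_0$. Define
\[
f_n(x):=n\,f_{\kappa(x),\tau(x)}(nx).
\]
Then $\min f_n\to\infty$, and $\Vert1/f_n\Vert_{C^1}$ is bounded by an absolute constant for large $n$. Since $h$ has zero mean,
\[
n\bar\ell(f_n)\to\ell_1:=\frac\pi{f_*-\varsigma\tau_\avg L^2},\qquad\varsigma(\ell_0-\ell_1)>0.
\]
If the theorem failed, there would be $c_n\in\Lambda(f_n;\hinf)$ with $\limsup\varsigma(n\ell_{f_n}(c_n)-\ell_1)\le0$, along a subsequence. By Lemma \ref{l:length}, $\ell(c_n)=O(1/n)$ and $\limsup\int_{c_n}f_n\le2\pi$. So we may assume that the curves converge to a point $x$. After rescaling by $n$, they converge in $C^2$ to a closed magnetic geodesic of the constant metric $g_x$ and of a translate of $f_{\kappa(x),\tau(x)}$. The limit has negative curvature and total absolute curvature at most $2\pi$. Hence it is a convex curve with turning number $-1$, and its magnetic length is $\lim n\ell_{f_n}(c_n)$. This contradicts \eqref{e:plane}.\qed

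\subsection{Counterexamples in a neighbourhood of the round metric}
\subsubsection*{Proof of Theorem \ref{t:round}}
We take $H$ and $G$ from the construction on $S^2$ in Section \ref{ss:fail}, now with $R=\frac\pi2$ and $m=1$. Thus $d_0$ is the distance from the poles and $d_1$ is the distance from the equator. Let $\cF\varphi(b)$ be the integral of $\varphi$ over the great circle with centre $b$. With $g_0$ the round metric, set
\[
g:=(1+\varphi)^2g_0,\qquad\varphi:=\varphi_0+\varphi_1,\qquad\varphi_0:=L^2\cF^{-1}G,\qquad\varphi_1:=-\re H(\theta,\vartheta-\tfrac\pi2).
\]
By Lemma \ref{l:inverse}, the bounds \eqref{e:hbounds} hold with $\di\varphi_0$ and $\di\varphi$ in place of $h_0$ and $h$. Since $\varphi_0$ has zero mean, integration along meridians gives $|\varphi_0|\lesssim L^2\log^2\rho$. Hence $\varphi\to0$ in $C^{1,\gamma}$. Moreover, $\int\varphi_1\mu=O(\rho^\infty)$ and $\int\varphi_1^2\mu\lesssim\rho^5\eps^3$, so that
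\[
\area(S^2,g)=4\pi+o(L^2\rho^2).
\]
A sequence of closed geodesics of length at most $3\pi$ subconverges to a simple great circle. We write them as graphs around centres $b$, which we can choose in the closed northern hemisphere. The length of a graph is $\int(1+\varphi)\sqrt{\dot y^2+\cos^2y}\,\di t$. So \eqref{e:graph}--\eqref{e:linear} hold after the substitutions
\[
\int_{\{r<R+y\}}h\mu\ \leadsto\ -\int_0^{2\pi}\varphi(R+y,t)\,\di t,\qquad h\sn r\ \leadsto\ -\p_r\varphi,\qquad\cR h\ \leadsto\ -\cF\varphi,
\]
except that in each remainder one factor $\Vert y\Vert_{C^1}$ becomes $\Vert y\Vert_{C^1}+\Vert\varphi\Vert_{C^1}$. The proofs of Lemma \ref{l:kick}, now with $\beta=-\varphi_1\di t$, and of Cases 1 and 2 only use that this factor tends to zero. Case 3 does not occur for $m=1$. We conclude that, for small $\rho$, all closed geodesics have length at least $2\pi+L^2c_\rho$. As $c_\rho\asymp\rho^2$, this exceeds $\sqrt{\pi\,\area(S^2,g)}$.\qed

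\appendix
\section{A pointwise estimate for two integral transforms on the sphere}
We keep the notation $d_0$ and $d_1$ from Section \ref{ss:fail}.

\begin{lem}\label{l:circle}
Fix $\vartheta_*\in(0,\pi)$. Consider a circle of radius $r$ with centre at colatitude $\vartheta_0$, parametrised by the angle $t$, and put $z_1:=\sin\vartheta_0\sin r$. Suppose that its extreme colatitudes are at distance at least $D$ from $\vartheta_*$. Then $\dot\vartheta^2\gtrsim D(D+z_1)$ wherever $|\vartheta-\vartheta_*|\le c_0D$, and for all $\delta>0$
\[
\big|\{t:|\vartheta-\vartheta_*|\le\delta\}\big|\lesssim\frac\delta{\sqrt{(\delta+D)(\delta+D+z_1)}}.
\]
The constant $c_0>0$ and the implicit constants depend only on $\vartheta_*$.
\end{lem}
\begin{proof}
Along the circle, $z:=\cos\vartheta=\cos\vartheta_0\cos r+z_1\cos t$. If $z_\pm$ are the extreme values of $z$, then
\begin{equation}\label{e:zdot}
\dot z^2=(z_+-z)(z-z_-).
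\end{equation}
Where $|\vartheta-\vartheta_*|\le c_0D$, both factors are $\gtrsim D$, and their sum is $2z_1$. This proves the first claim, and the second one for $\delta\le c_0D$. For larger $\delta$, we use that the measure is always $\lesssim\min\{1,\sqrt{\delta/z_1}\}$.
\end{proof}

For a general radius, inverting $\cR$ is a problem with small denominators, see \cite{Rub}. Condition \eqref{e:R} removes them for even functions.

\begin{lem}\label{l:inverse}
Let $G$ be a smooth even function on $S^2$ with zero mean, such that
\[
|\Delta G|+\rho^2|\Delta^2G|\lesssim v:=\frac{\rho^2}{(\rho+d_0)^3(\rho+\sin\vartheta)}.
\]
If $R$ and $m$ are as in \eqref{e:R}, then $G$ has a unique smooth even preimage under $\cR$. If $m=1$, the same is true for $\cF$. These preimages have zero mean and satisfy, respectively,
\[
|\cR^{-1}G|\lesssim\frac{|\log\rho|}{\rho+d_1},\qquad|\di\cF^{-1}G|\lesssim\frac{|\log\rho|}{\rho+d_1}.
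\]
\end{lem}
\begin{proof}
\emph{The multipliers.} Let $P_n$ be the Legendre polynomials. By the Funk--Hecke formula, $-\Delta\cR$ and $-\Delta\cF$ act on spherical harmonics of degree $n$ by $2\pi\sin^2R\,P_n'(\cos R)$ and $2\pi n(n+1)P_n(0)$. The second number is non-zero for even $n\ge2$. For the first one, we use
\[
2^ll!\,P_{l+1}'(x)=\sum_{0\le k\le l/2}(-2)^k(2l-2k+1)!!\,\frac{l!}{k!(l-2k)!}\,(2x)^{l-2k}.
\]
The leading coefficient is odd and the others are even. So if $P_{l+1}'(\cos R)=0$, then $2$ divides $(2\cos R)^l$ in the ring of algebraic integers. But $2\cos R=e^{-iR}(1-\zeta)$ for the non-trivial $m$-th root of unity $\zeta=-e^{2iR}$, so $2\cos R$ divides the odd number $m$. This is a contradiction.

Let $\mathsf m(n)$ be the reciprocal of the multiplier for even $n\ge2$, and zero otherwise. Uniformly for $r$ in compact subsets of $(0,\pi)$, there are complete asymptotic expansions \cite[\S8.21]{Sze}
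\begin{equation}\label{e:legendre}
P_n(\cos r)\sim n^{-1/2}\re\Big(e^{inr}\sum_{l\ge0}a_l(r)n^{-l}\Big),\qquad P_n'(\cos r)\sim n^{1/2}\re\Big(e^{inr}\sum_{l\ge0}b_l(r)n^{-l}\Big).
\end{equation}
The terms with $l=0$ are non-zero multiples of the cosine and of the sine of $(n+\frac12)r-\frac\pi4$. For $r=R$ and even $n$ the sine is not zero, because $(2n+1)a\not\equiv m\bmod4$. For $r=\frac\pi2$ and even $n$ the cosine is not zero. In both cases, all coefficients change sign under $n\mapsto n+2m$. So we can invert the expansion and obtain
\[
\mathsf m(n)\sim n^{-\kappa}\sum_{l\ge0}\sum_\tau c_{l\tau}n^{-l}e^{in\tau},
\]
where $\tau$ runs over the odd multiples of $\frac\pi{2m}$ modulo $2\pi$, and $\kappa=\frac12$ for $\cR$, $\kappa=\frac32$ for $\cF$. In particular, the preimages exist and are smooth.

\emph{The kernels.} Take a smooth dyadic partition of unity $\sum_\lambda\chi(n/\lambda)=1$ for $n\geq1$, with $\lambda=1,2,4,\dots$. Let $\mathsf m_\lambda(n)$ be $\chi(n/\lambda)\mathsf m(n)$ if $\lambda\le1/\rho$, and this number divided by $\rho^2n(n+1)$ otherwise. Put
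\[
k_\lambda(r):=\sum_n\frac{2n+1}{4\pi}\,\mathsf m_\lambda(n)P_n(\cos r).
\]
The preimage of $G$ is the sum of the convolutions of $k_\lambda$ with $-\Delta G$ for $\lambda\le1/\rho$, and with $\rho^2\Delta^2G$ for $\lambda>1/\rho$. We claim that $k_\lambda$ in the case of $\cR$, and $k_\lambda'$ in the case of $\cF$, is bounded by a constant times
\begin{equation}\label{e:kernel}
\min\{1,(\lambda\rho)^{-2}\}\cdot\lambda\big(1+\lambda d_1(r)\big)^{-2}.
\end{equation}
By evenness, we may assume $r\le\frac\pi2$. For $r\ge\frac\pi{4m}$, we insert \eqref{e:legendre}. Up to the first factor in \eqref{e:kernel} and a remainder $O(\lambda^{-1})$, we get sums over $n\asymp\lambda$ of $e^{in(\tau\pm r)}$ times symbols of order zero. Two summations by parts prove the claim. For $r\le\frac\pi{4m}$, the Mehler--Dirichlet formula writes $P_n(\cos r)$ as the integral of $e^{int}$ against a complex measure on $[-r,r]$ of bounded mass, which is independent of $n$. The same is then true of
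\[
\frac{\p_rP_n(\cos r)}{n(n+1)}=-\frac1{\sin r}\int_0^rP_n(\cos r')\sin r'\,\di r'.
\]
Since $\tau+t$ stays away from $2\pi\Z$, repeated summation by parts proves the claim here too.

\emph{The convolution.} The sum of \eqref{e:kernel} over $\lambda$ is $O(1/(\rho+d_1(r)))$. Let $x$ have colatitude $\vartheta$, and let $I(r)$ be the arc-length integral of $v$ over the circle of radius $r$ around $x$. Put $D(r):=\min_\pm d_0(\vartheta\pm r)$. The circle has distance at least $D$ from the poles, and meets every disc of radius $\delta$ in a set of length $O(\delta)$. So the polar caps of radius $\frac\pi{2m}$ contribute $O(\rho^2(\rho+D)^{-3})$ to $I(r)$. By Lemma \ref{l:circle}, the circle meets the $\delta$-neighbourhood of each parallel in $\{d_0=0\}$ in a set of length $O(\delta/(\delta+D))$. Summing over dyadic $\delta\ge\rho$, we get $I(r)\lesssim1/(\rho+D(r))$. Finally, $d_1(r)+D(r)\ge d_1(x)$, so the quantity to be estimated at $x$ is at most a constant times
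\[
\int_0^\pi\frac{\di r}{(\rho+d_1(r))(\rho+D(r))}\le\frac1{\rho+d_1(x)}\int_0^\pi\Big(\frac1{\rho+d_1(r)}+\frac1{\rho+D(r)}\Big)\di r\lesssim\frac{|\log\rho|}{\rho+d_1(x)}.\qedhere
\]
\end{proof}

\end{document}
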